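\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mbox{\textsc{opt}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pr}{{\sc BPCC}}
\newcommand{\bpr}{{\sc BPR}}

\begin{document}

\title{Subexponential time schemes for bin packing and makespan minimization:\\
Averaging the small items}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.7cm}
\begin{abstract}
We show that the two standard relaxations of bin packing, slightly larger bins
and one additional bin, can be solved in subexponential time. Our main
algorithm receives items that fit into $m$ unit bins, and packs them into $m$
bins of size $1+\eps$ in time $2^{o(m+1/\eps)}$ times a polynomial. This gives
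a $(1+\eps)$-approximation for makespan minimization on $m$ identical machines
with the same running time, which is $2^{o(1/\eps)}$ times a polynomial when
$m=O(1/\eps)$. It also gives an exact algorithm for $m$ bins of integer
capacity $C$ with running time $2^{o(m+C)}$ times a polynomial. Our second
algorithm packs $n$ items into $\opt+1$ unit bins in time $2^{o(n)}$ times a
polynomial, and it extends to {\it bin packing with cardinality constraints}
and to {\it bin packing with rejection}. Both algorithms use the recent
subexponential algorithm for set cover with sets of bounded size. That
algorithm does not apply to bins with many items, and our contribution is the
treatment of such bins. In the main algorithm, the size of a small item is
replaced by the {\it average} size of a short run of items, instead of being
rounded up. This leaves a sublinear number of sizes. A second application of
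the same operation replaces the small items of every bin by a constant number
of {\it bundles}, whose sizes can be enumerated in subexponential time.
\end{abstract}

\section{Introduction}
\label{sec:intro}
An input of classic bin packing consists of $n$ items with sizes
$s_i\in(0,1]$. The items are to be split into as few subsets (bins) as
possible, so that the total size of every bin, called its {\it load}, is at
most $1$. The problem is strongly NP-hard, and there are two customary ways to
relax it. The first is to allow additional bins. The second is to keep the
number of bins and allow loads of up to $1+\eps$. An algorithm that does the
latter for every $\eps>0$ is called a {\it dual scheme} \cite{HS87}. A dual
scheme yields an approximation scheme for {\sc makespan minimization}, where
jobs are assigned to $m$ identical machines so as to minimize the maximum load.

We also consider two variants in which sizes alone do not describe the input.
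In {\sc bin packing with cardinality constraints} (\pr), the input includes an
integer $k\geq 1$, no bin may hold more than $k$ items, and items of size zero
are allowed. In {\sc bin packing with rejection} (\bpr), item $i$ may be left
unpacked at a penalty $r_i>0$, and the cost of a solution is its number of bins
plus the penalties that it pays. Classic bin packing is obtained by taking
$k=n$, or by taking infinite penalties.

We write $I$ for the input, $|I|$ for its length in bits, and \opt\ for its
optimal cost. All numbers are rational, and logarithms are in base $2$. We say
that a task can be performed in time $2^{o(x)}\poly(|I|)$ if for every fixed
$\delta>0$ there is a deterministic algorithm for it with running time
$O(2^{\delta x})\cdot\poly(|I|)$.

\noindent {\bf Previous results. \ }
Asymptotic schemes for bin packing are due to Fernandez de la Vega and Lueker
\cite{FL81} and to Karmarkar and Karp \cite{KK82}. Epstein and Levin
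\cite{EL10} designed asymptotic fully polynomial schemes for \pr\ and \bpr. The
best known polynomial time algorithm for classic bin packing uses
$\opt+O(\log\opt)$ bins \cite{HR17}. It was recently proved that every constant
additive error is NP-hard to achieve \cite{OAI26a} (see also \cite{DA26}), and
that the additive gap of the configuration linear program can be of order
$\sqrt{\log n/\log\log n}$ \cite{Slot26}. Thus one additional bin requires
superpolynomial time, unless P=NP. Jansen, Kratsch, Marx and Schlotter
\cite{JKMS13} achieve it with the exponential factor $2^{O(\opt\log^2\opt)}$.
An optimal packing can be found in time $2^n\poly(|I|)$. The base $2$ can be
reduced for a constant number of bins \cite{NPSW23}, and for any number of bins
under the asymptotic rank conjecture \cite{DDGGW26}.

The first dual scheme is that of Hochbaum and Shmoys \cite{HS87}. After a long
series of improvements, the dependence on $\eps$ was reduced to
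$2^{O((1/\eps)\log^4(1/\eps))}$ \cite{JKV20}, and then to
$2^{O((1/\eps)\log(1/\eps)\log\log(1/\eps))}$ \cite{BDJR22}. For few machines,
dynamic programming takes time $(n/\eps)^{O(m)}$ \cite{HoS76}. When $m$ and
$1/\eps$ are of the same order, the exponent in each of these bounds is at
least linear. An almost linear exponent was considered necessary, because of a
lower bound of Chen, Jansen and Zhang \cite{CJZ18} that assumes the exponential
time hypothesis.

That hypothesis has now been refuted \cite{OAI26b}. Following this, Chen, Mao
and Zhang \cite{CMZ26} and Koana, Kumabe and Nederlof \cite{KKN26} gave
subexponential algorithms for set cover with sets of bounded size. These settle
bin packing when all items are larger than a fixed constant. They do not give a
subexponential dual scheme. A bin may hold about $1/\eps$ items that are too
large to be added greedily, so the sets are too large. Moreover, there may be
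about $m/\eps$ such items, so an exponent that is sublinear in their number
need not be sublinear in $m+1/\eps$.

The obstacle is therefore the small items. They are usually treated as a fluid,
or rounded up to a few sizes, or assigned by a linear program. The {\it
windows} of \cite{EL10} are a refinement of the last approach, in which small
items are assigned to types of free spaces rather than to particular bins. The
{\it slots} of Buchem, Rohwedder, Vredeveld and Wiese \cite{BRVW21} are closest
to our method. There, one fixes the number of jobs of every size class on every
machine, together with their average size, and a local search finds the actual
jobs. We use their local search as a subroutine.

In this paper we design a dual scheme with running time
$2^{o(m+1/\eps)}\poly(|I|)$ (Theorem \ref{thm:dual}). We derive from it a
scheme for makespan minimization and an exact algorithm for integer capacities
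(Corollary \ref{cor:main}). We also show that in time $2^{o(n)}\poly(|I|)$ one
can find a solution of cost at most $\opt+1$ for classic bin packing and for
\pr, and of cost at most $\opt+1+\frac1n$ for \bpr\ (Theorem \ref{thm:one}).

These results have limitations. The saving in the exponent is small, and the
exponential search for the large items is done by the cited set cover
algorithm. We do not obtain time $2^{o(1/\eps)}\poly(|I|)$ when $m$ is much
larger than $1/\eps$, nor $\opt+1$ unit bins in time $2^{o(\opt)}\poly(|I|)$.
The central question of the best additive error in polynomial time also remains
open.

Section \ref{sec:methods} explains the methods. The dual scheme is presented in
Section \ref{sec:dual}, and the simpler algorithm for \pr\ and \bpr\ is
presented in Section \ref{sec:one}.

\section{Methods}
\label{sec:methods}
The only result that our theorems use without proof is the following.

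\begin{theorem}[Chen, Mao and Zhang \cite{CMZ26}]\label{thm:sc}
Let $w$ be fixed. Given a family of subsets of an $N$-element universe, each
with at most $w$ elements, and an integer $t$, one can decide deterministically
whether at most $t$ of the sets cover the universe, in time $2^{o(N)}$ times a
polynomial in the input length.
\end{theorem}

A cover can be found with polynomially many calls to this algorithm. We
repeatedly look for a set such that the elements outside it can be covered with
a budget that is smaller by one.

Let $D=m+1/\eps$. In order to use Theorem \ref{thm:sc} in a dual scheme, we
need $O(D)$ elements and a constant number of elements per bin. The constants
may be arbitrarily large. Thus it suffices to glue the small items into bundles
of a small constant size. The difficulty is that the right way to glue them
depends on the unknown packing, so we must describe it using only $o(D)$ bits.

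Rounding up is too wasteful for this purpose. A bin may contain $1/s$ items of
size about $s$, so each of them may be rounded by only about $s/D$. This leaves
about $D$ sizes between $s$ and $2s$, no matter how small $s$ is. Instead, we
split the range of sizes into {\it cells} of length about $1/D$, and allow items
of the same cell to trade places. Up to an error of one cell length per bin, a
cell is then described by a convex function, namely the total size of its $t$
smallest items. A convex function is approximated within a relative error $s$
by about $1/\sqrt{s}$ linear pieces (see \cite{Rote92}), and a linear piece
corresponds to a run of items whose sizes were replaced by their average. As a
result, only about $\sqrt{s}\cdot D$ sizes remain between $s$ and $2s$, up to a
logarithmic factor in $1/s$.

We apply this operation twice. Applied to the small items, it makes a dynamic
program over all their sub-multisets affordable. Applied to the bundles of an
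unknown packing, it shows that these bundles have a short description, which we
call a {\it profile}. The scheme enumerates the profiles. For each one, the
dynamic program tests whether the small items can form such bundles, and the
set cover algorithm tests whether such bundles fit together with the large
items.

When the bins cannot be enlarged and the parameter is $n$, less is needed. We
use the linear grouping of \cite{FL81} for the small items only, and observe
that bins with many items hold few large items in total.

\section{A subexponential dual scheme}
\label{sec:dual}
We are given the items, an integer $m\geq1$ and $\eps\in(0,1]$. We assume that
$\sum_i s_i\leq m$, since otherwise the items do not fit into $m$ unit bins.
Let $K$ be a sufficiently large power of $2$, to be chosen at the end. Let $G$
be the smallest power of $2$ that is at least $\max\{m,K,20/\eps\}$, and let
$g=1/G$. An item is {\it large} if its size exceeds $1/K$, it is {\it tiny} if
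its size is at most $g$, and otherwise it is {\it small}. The tiny items are
set aside until the last step. Constants hidden by the $O$ notation in the
exponents do not depend on $K$.

\subsection{Exchanging and averaging items}
In this subsection, a {\it cell} is any set of items whose sizes lie in an
interval of the form $(a,a+g]$. For a cell $c$, let $\Lambda_c(t)$ be the total
size of its $t$ smallest items. The first lemma is a one-sided version of the
local search of \cite{BRVW21}. We include its proof for completeness.

\begin{lemma}\label{lem:exchange}
Consider disjoint cells, and $m$ bins. Let $n_{b,c}\geq0$ be integers such that
$\sum_b n_{b,c}=|c|$ for every cell $c$. Let $\ell_b$ be numbers such that
every set $B$ of bins satisfies
\begin{equation}\label{eq:hall}
\sum_c\Lambda_c\Big(\sum_{b\in B}n_{b,c}\Big)\leq\sum_{b\in B}\ell_b .
\end{equation}
Then one can find in polynomial time an assignment in which every bin $b$
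receives exactly $n_{b,c}$ items of every cell $c$, of total size at most
$\ell_b+g$ over all cells.
\end{lemma}
\begin{proof}
Start with any assignment that has the required numbers of items. Call a bin
$b$ overloaded if its load exceeds $\ell_b+g$. Draw an arc from a bin $u$ to
another bin $v$ if $u$ holds an item that is strictly larger than an item of
the same cell in $v$. Let $d(v)\in\{0,\ldots,m-1,\infty\}$ be the distance from
the set of overloaded bins to $v$.

Assume that an overloaded bin exists, and let $B$ be the set of bins with
finite distance. No arc leaves $B$, so the bins of $B$ hold the smallest items
of every cell. By (\ref{eq:hall}), some $b'\in B$ has load at most $\ell_{b'}$.
This bin is not overloaded, so there is an arc $(b,b')$ with $d(b')=d(b)+1$.
The arc is witnessed by items $i$ in $b$ and $i'$ in $b'$ of the same cell,
with $s_i>s_{i'}$. We swap $i$ and $i'$. The load of $b$ decreases and the load
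of $b'$ grows by at most $g$, so no bin becomes overloaded.

We claim that every arc $(u,v)$ of the new graph satisfies $d(v)\leq d(u)+1$,
where $d$ is the old distance. This is clear for old arcs and for arcs between
$b$ and $b'$. Any other arc involves a third bin $z$ and one of the swapped
items. An arc $(z,b')$ witnessed by $i$, or an arc $(b,z)$ witnessed by $i'$,
existed before the swap, since $s_i>s_{i'}$. If $(b',z)$ is witnessed by $i$,
then $(b,z)$ was an arc, so $d(z)\leq d(b)+1\leq d(b')+1$. If $(z,b)$ is
witnessed by $i'$, then $(z,b')$ was an arc, so $d(b)<d(b')\leq d(z)+1$. This
proves the claim, and it follows that no distance decreases.

Hence at most $m^2$ swaps change the distances. Rank the items by
non-decreasing size, and consider the sum, over all items in bins of finite
distance, of the rank of the item times the distance of its bin. A swap that
does not change the distances increases this sum by at least $1$. The sum is
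polynomially bounded, so the process ends after polynomially many swaps, with
no overloaded bin.
\end{proof}

We next define the averaging of a cell of $N\geq1$ items, with sizes in
$(a,a+g]$, for an integer parameter $r\geq1$. Number the items $1,\ldots,N$ by
non-decreasing size. For $j\geq0$, block $j$ consists of the items whose
numbers are in $[2^j,2^{j+1})$. Cut block $j$ into runs of $\lceil 2^j/r\rceil$
consecutive items, where the last run may be shorter. Then cut the runs
further, wherever the sizes pass one of the points $a+hg/r$, for
$1\leq h\leq r-1$. The resulting runs are called {\it groups}. The {\it
averaged size} of an item is the average size in its group. Averaged sizes
remain in $(a,a+g]$.

\begin{lemma}\label{lem:average}
The number of groups is at most $r(\log N+2)$. If $\Lambda$ and $\Lambda'$ are
the functions of the cell for the original and the averaged sizes,
respectively, then for every $0\leq t\leq N$,
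$$\Lambda(t)\leq\Lambda'(t)\leq\Lambda(t)+\frac{2g}{r^2}\cdot t .$$
\end{lemma}
\begin{proof}
There are at most $\log N+1$ blocks, each is cut into at most $r$ runs, and
there are at most $r-1$ further cuts. The averaged sizes are non-decreasing in
the same order as the original ones, so $\Lambda'(t)=\Lambda(t)$ if $t=0$ or
$t$ is the last item of a group.

Otherwise, item $t$ belongs to a group with at least two items, in some block
$j$. Thus $2^j/r>1$, and the group has at most
$\lceil2^j/r\rceil\leq 2\cdot 2^j/r\leq 2t/r$ items. The value
$\Lambda'(t)-\Lambda(t)$ is the sum of the differences between the averaged
size and the original size, over a prefix of this group. It is non-negative,
since the prefix consists of the smallest items of the group. Each term is at
most $g/r$, so the sum is at most $(2t/r)(g/r)$.
\end{proof}

\begin{corollary}\label{cor:transfer}
Consider disjoint cells, where cell $c$ is averaged with parameter $r_c$, and a
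packing in which bin $b$ has $n_{b,c}$ items of cell $c$. Each of the following
can be done in polynomial time, without changing the numbers $n_{b,c}$ and
without moving items that belong to no cell.
\begin{enumerate}
\item[(a)] A packing of the original sizes can be turned into a packing of the
averaged sizes, where the load of bin $b$ grows by at most
$g+\sum_c 2g\,n_{b,c}/r_c^2$.
\item[(b)] A packing of the averaged sizes can be turned into a packing of the
original sizes, where every load grows by at most $g$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $L_b$ be the total size of the items of the cells in bin $b$ of the given
packing. For (a), every set $B$ of bins satisfies
$\sum_c\Lambda_c(\sum_{b\in B}n_{b,c})\leq\sum_{b\in B}L_b$. By Lemma
\ref{lem:average}, condition (\ref{eq:hall}) holds for the averaged sizes with
$\ell_b=L_b+\sum_c2g\,n_{b,c}/r_c^2$. For (b), we have
$\Lambda_c\leq\Lambda'_c$, so (\ref{eq:hall}) holds for the original sizes with
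$\ell_b=L_b$. In both cases we apply Lemma \ref{lem:exchange}.
\end{proof}

\subsection{The small items}
A {\it grid interval} is an interval $(hg,(h+1)g]$ for an integer $h\geq0$. We
partition the small items into cells according to their grid intervals. For
$\log K\leq j<\log G$, {\it class} $j$ consists of the items with sizes in
$(2^{-j-1},2^{-j}]$. This range is a union of $2^{-j-1}G$ grid intervals. We
average every non-empty cell of class $j$ with the parameter
$r_j=\lceil 2^{j/2}\rceil$. Let $I'$ consist of the large items and the
averaged small items.

\begin{lemma}\label{lem:small}
If the items of $I$ fit into $m$ unit bins, then the items of $I'$ fit into $m$
bins of size $1+5g$.
\end{lemma}
\begin{proof}
An item $i$ of class $j$ satisfies $2g/r_j^2\leq 2g\cdot2^{-j}\leq 4g\,s_i$.
By Corollary \ref{cor:transfer}(a), every load grows by at most $g+4g$.
\end{proof}

A subset of the small items of $I'$ is described by a {\it usage vector}, which
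states how many items it takes from every group. Let $Q$ be the number of usage
vectors.

\begin{lemma}\label{lem:vectors}
$\log Q=O(G\log^2K/\sqrt K)$.
\end{lemma}
\begin{proof}
Class $j$ has $N_j\leq 2^{j+1}m\leq 2^{j+1}G$ items. The average number of
items in its grid intervals is therefore at most $2^{2j+2}$. By Lemma
\ref{lem:average} and the concavity of $\log(1+x)$, its number of groups is at
most
$$r_j\cdot 2^{-j-1}G\cdot\big(\log(1+2^{2j+2})+2\big)\leq
(2j+5)\,2^{-j/2}G=:q_j .$$
If the class has $p\geq 1$ groups, then by the inequality of arithmetic and
geometric means, it has at most $(1+N_j/p)^p$ usage vectors. This expression
increases with $p$, so it is at most $(1+N_j/q_j)^{q_j}$. Since
$N_j/q_j\leq 2^{3j/2+1}$, the logarithm of this bound is $O(j^22^{-j/2}G)$. The
lemma follows by summing over $j\geq\log K$.
\end{proof}

\subsection{Bundles and profiles}
A {\it bundle} is a non-empty set of small items of $I'$, and its size is their
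total averaged size. Let $V$ be the set of the $2G$ multiples of $g/K$ in
$(0,2/K]$, and let
$$q=\Big\lceil\frac{4G(2\log K+3)}{\sqrt K}\Big\rceil .$$
As $K$ is large, we have $G/\sqrt K\leq q\leq G$. A {\it profile} is a vector
$(a_v)_{v\in V}$ of non-negative integers with at most $q$ non-zero entries and
with $\sum_v a_v\leq 3KG$. There are at most $(2eG/q)^q$ possible supports, and
at most $\binom{3KG+q}{q}\leq(4eKG/q)^q$ profiles with a given support. Thus
the number of profiles is $2^{O(q\log K)}=2^{O(G\log^2K/\sqrt K)}$.

A profile is {\it realizable} if the small items of $I'$ can be partitioned
into bundles with labels from $V$, so that the following holds for every
$v\in V$. Exactly $a_v$ bundles have the label $v$, the size of each of them
lies in the grid interval that contains $v$, and their total size is at most
$a_v\cdot v$. Note that a single bundle may be larger than its label.

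A profile is {\it packable} if the large items, together with $a_v$ {\it
placeholders} of size $v$ for every $v\in V$, fit into $m$ bins of size $1+15g$
with at most $5K$ objects (items and placeholders) in every bin.

\begin{lemma}\label{lem:complete}
If the items of $I$ fit into $m$ unit bins, then some profile is both
realizable and packable.
\end{lemma}
\begin{proof}
Take the packing of $I'$ given by Lemma \ref{lem:small}, in which all loads are
at most $1+5g<2$. Scan the small items of every bin, adding them to a bundle,
and close the bundle as soon as its size is at least $1/K$. Every bundle has
size at most $2/K$. Every bin has at most $2K+1\leq3K$ bundles, so there are at
most $3KG$ bundles in total.

Now view the bundles as items. Partition them into cells according to the
$2G/K$ grid intervals in $(0,2/K]$, and average every non-empty cell with the
parameter $r=\lceil\sqrt K\rceil$. As in the proof of Lemma \ref{lem:vectors},
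the number of groups is at most
$$r\cdot\frac{2G}{K}\cdot\Big(\log\Big(1+\frac{3K^2}{2}\Big)+2\Big)\leq q .$$
Label every bundle by its averaged size, rounded up to a multiple of $g/K$, and
let $a_v$ be the number of bundles with the label $v$. This defines a profile.

Averaging keeps a size in its grid interval. So does the rounding, since the
right endpoint of a grid interval is a multiple of $g/K$. The total size of the
bundles of a group is at most the total of their labels. Hence the profile is
realizable.

By Corollary \ref{cor:transfer}(a), the bundles with their averaged sizes can
be packed together with the large items so that every bin keeps its number of
bundles, and its load grows by at most $g+3K\cdot 2g/K=7g$. The rounding adds
at most $3K\cdot g/K=3g$. The loads are thus at most $1+15g<2$. A bin has fewer
than $2K$ large items and at most $3K$ bundles, so the profile is packable.
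\end{proof}

\begin{lemma}\label{lem:sound}
Given a profile, a partition showing that it is realizable, and a packing
showing that it is packable, one can pack all items of $I$ into $m$ bins of
size $1+\eps$ in polynomial time.
\end{lemma}
\begin{proof}
The bundles with a label $v$ form a cell. Their average size is at most $v$, so
$\Lambda_v(t)\leq t\cdot v$ for every $t$. Let $n_{b,v}$ be the number of
placeholders of size $v$ in bin $b$, and let $\ell_b=\sum_v n_{b,v}\cdot v$.
Then (\ref{eq:hall}) holds. Using Lemma \ref{lem:exchange}, we replace the
placeholders by the bundles, and obtain a packing of $I'$ with loads of at most
$1+16g$. By Corollary \ref{cor:transfer}(b), we restore the original sizes of
the small items, with loads of at most $1+17g$.

Finally, each tiny item is added to a bin whose current load is at most $1$.
Such a bin exists since $\sum_is_i\leq m$, and its new load is at most $1+g$.
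All loads are at most $1+17g\leq1+\eps$.
\end{proof}

\subsection{The scheme}
The scheme tests every profile. If it finds one that is realizable and
packable, it returns the packing of Lemma \ref{lem:sound}. Otherwise it reports
that the items do not fit into $m$ unit bins, which is correct by Lemma
\ref{lem:complete}. It remains to implement the two tests.

Realizability is tested by dynamic programming over usage vectors. Let $s(u)$
be the total averaged size of a usage vector $u$. For a grid interval
$J\subseteq(0,2/K]$ and an integer $0\leq a\leq3KG$, let $T_J(u,a)$ be true if
$u$ can be split into $a$ bundles with sizes in $J$. Then $T_J(u,0)$ holds
exactly if $u=0$. For $a\geq1$, $T_J(u,a)$ holds exactly if some $u'\leq u$
satisfies $s(u')\in J$ and $T_J(u-u',a-1)$.

Next, we process the values $v\in V$ one by one, and maintain the set $R$ of
usage vectors that can supply all bundles with the labels processed so far.
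Initially $R=\{0\}$. Let $J$ be the grid interval that contains the next value
$v$. The new set consists of all usage vectors $u+u'$ such that $u\in R$,
$T_J(u',a_v)$ holds, and $s(u')\leq a_v\cdot v$. The profile is realizable
exactly if the final set contains the vector of all small items. The test takes
time $Q^2\cdot\poly(G,|I|)$, and the bundles are recovered by backtracking.

Packability is an instance of set cover. The elements are the large items and
the placeholders, and their number is at most $Km+3KG\leq4KG$. The sets are the
collections of at most $5K$ elements whose total size is at most $1+15g$, and
the budget is $m$. The family is closed under taking subsets, so a cover gives
a packing. For fixed $K$, Theorem \ref{thm:sc} solves this instance in time
$2^{o(G)}\poly(|I|)$.

By Lemma \ref{lem:vectors} and the bound on the number of profiles, the total
running time for fixed $K$ is
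$$2^{O(G\log^2K/\sqrt K)}\cdot2^{o(G)}\cdot\poly(|I|).$$
We have $G\leq 2K+40(m+1/\eps)$. Given $\delta>0$, a sufficiently large
constant $K$ therefore makes the running time
$O(2^{\delta(m+1/\eps)})\cdot\poly(|I|)$. This proves our main result.

\begin{theorem}\label{thm:dual}
Given a set of items, an integer $m\geq1$ and $\eps\in(0,1]$, in time
$2^{o(m+1/\eps)}\poly(|I|)$ one can either pack the items into $m$ bins of size
$1+\eps$, or report correctly that they do not fit into $m$ bins of size $1$.
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item[(a)] The items of a bin packing input can be packed into at most \opt\
bins of size $1+\eps$ in time $2^{o(\opt+1/\eps)}\poly(|I|)$.
\item[(b)] Makespan minimization on $m$ identical machines can be approximated
within a factor of $1+\eps$ in time $2^{o(m+1/\eps)}\poly(|I|)$.
\item[(c)] Whether items of integer sizes fit into $m$ bins of integer capacity
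$C$ can be decided exactly in time $2^{o(m+C)}\poly(|I|)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), try $m=1,2,\ldots$ until a packing is returned. For (b), let $T_0$ be
the maximum of the largest job size and the average load. The optimal makespan
$T^*$ is in $[T_0,2T_0]$. Apply Theorem \ref{thm:dual} with accuracy $\eps/3$
to the capacities $T_0(1+h\eps/3)$, for $h=0,1,\ldots,\lceil3/\eps\rceil$. The
first capacity for which a packing is returned is at most $(1+\eps/3)T^*$, so
the makespan is at most $(1+\eps/3)^2T^*\leq(1+\eps)T^*$. For (c), reject if
some item is larger than $C$, and otherwise take $\eps=1/(C+1)$. An integer
load of at most $(1+\eps)C$ is at most $C$.
\end{proof}

The saving can be made explicit. The algorithm of \cite{KKN26} solves set cover
with sets of size $w=o(\sqrt{\log N})$ in time
$2^{O(wN\log\log N/\sqrt{\log N})}$ times a polynomial in its input length. Let
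$D=m+1/\eps$, and use that algorithm with $K=\Theta((\log D)^{1/5})$, padding
the universe to $4KG$ elements by singletons. Then the exponent in Theorem
\ref{thm:dual} becomes $O\big(D(\log\log D)^2/(\log D)^{1/10}\big)$.

\section{One additional bin for \pr\ and \bpr}
\label{sec:one}
In this section the bins have size exactly $1$. We treat the two variants
together, so the input has both a cardinality bound $k$ and penalties
$r_i\in(0,\infty]$. An item with $r_i\geq1$ can be packed alone instead of
being rejected. We call such an item {\it mandatory} and never reject it. The
other items are {\it optional}. We first handle bins with few items.

\begin{lemma}\label{lem:narrow}
Let $w$ be fixed, and consider at most $n$ items. Among the solutions whose
bins hold at most $w$ items each, one can find in time $2^{o(n)}\poly(|I|)$ a
solution whose cost exceeds the minimum by at most $1/n$. If all items are
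mandatory, the solution has minimum cost.
\end{lemma}
\begin{proof}
For an optional item $i$, let $\rho_i=\lceil n^2r_i\rceil\leq n^2$. Write
$\rho_i$ with three digits in base $\beta=\lceil n^{2/3}\rceil+1$. We enumerate
the number $t\leq n$ of bins, the number $z\leq n$ of rejected items, and, for
every position and every digit, the number of rejected items with this digit in
this position. The numbers of each position must sum to $z$. There are at most
$(n+1)^{3\beta+2}=2^{o(n)}$ choices, and each choice determines the sum $\rho$
of the values $\rho_i$ over the rejected items.

For each choice we build a set cover instance with at most $5n$ elements. These
are the items, $t$ bin tokens, and $z$ digit tokens for every position, marked
with digits according to the choice. A set of the first kind consists of one
bin token and of at most $w$ items that form a feasible bin. A set of the
second kind consists of an optional item and of one token of each position,
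where the tokens are marked with the digits of this item. The budget is $t+z$.
Every solution that agrees with the choice gives a cover.

Conversely, every set contains exactly one element that is a bin token or a
token of the first position, and there are $t+z$ such elements. Hence a cover
within the budget has $t$ sets of the first kind and $z$ sets of the second
kind, and it covers every digit token exactly once. After removing repeated
items, it gives a solution of cost at most $t+\rho/n^2$.

We apply Theorem \ref{thm:sc} to all choices and return the cheapest solution.
Rounding increased the penalties by at most $n/n^2$ in total, and there is no
rounding if all items are mandatory.
\end{proof}

Fix a large integer $K$. If $k\leq K^2$, then Lemma \ref{lem:narrow} with
$w=K^2$ solves the problem, so we assume that $k>K^2$. An item is now {\it
large} if its size exceeds $1/K$, and {\it small} otherwise. Sort the small
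items by non-increasing size, and cut them into groups $S_1,\ldots,S_P$ of $K$
consecutive items, where the last group may be shorter. We have
$P\leq\lceil n/K\rceil$.

We enumerate the vectors $(a_1,\ldots,a_P)$ such that $a_p$ is at most $|S_p|$
and at least the number of mandatory items in $S_p$. For each vector, we accept
the $a_p$ items of $S_p$ with the largest penalties, and reject the rest of
$S_p$. The size of every accepted item is rounded up to the largest size in its
group. List the accepted items in the order of the groups. The first $K$ of
them (or all of them, if there are fewer) are packed into one additional bin.
This bin is feasible, since their total size is at most $1$ and $K\leq k$. Let
$I''$ consist of the other accepted items, which are rounded and declared
mandatory, and of all large items.

\begin{lemma}\label{lem:shift}
For some vector, the optimal cost of $I''$ plus the penalties of the rejected
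small items is at most \opt.
\end{lemma}
\begin{proof}
Take an optimal solution that rejects no mandatory item, and let $a_p$ be the
number of items of $S_p$ that it packs. Our penalties for small items are no
larger than its penalties for small items. List its packed small items in the
order of the groups. The two lists have the same length, and equal positions
belong to equal groups. A group occupies at most $K$ positions, so position $h$
belongs to an earlier group than position $h+K$. Hence the rounded item in
position $h+K$ of our list is no larger than the item in position $h$ of the
optimal list, and it can take its place. Making these replacements, and
deleting the items of the optimal list that were not replaced, does not
increase the load or the number of items of any bin.
\end{proof}

It remains to solve $I''$. Call a bin {\it heavy} if it holds more than $K^2$
items. A solution has at most $n/K^2$ heavy bins, and every bin holds fewer
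than $K$ large items. So the heavy bins hold at most $n/K$ large items in
total. Let $\cal F$ be the family of subsets of $I''$ with at most $n/K$ large
items, where small items of the same group are not distinguished. Then
$$|{\cal F}|\leq (eK)^{n/K}\cdot(K+1)^{\lceil n/K\rceil}.$$
The family is closed under taking subsets. Thus, by trying all possible
contents of one bin, a dynamic program finds an optimal packing (without
rejections) of every member of $\cal F$ in total time
$|{\cal F}|^2\poly(|I|)$.

For every $H\in{\cal F}$, we combine the packing of $H$ with the solution of
Lemma \ref{lem:narrow} for $I''\setminus H$ and $w=K^2$. When $H$ is the
content of the heavy bins of an optimal solution for $I''$, the cost exceeds
the optimal cost of $I''$ by at most $1/n$. There is no excess if all items are
mandatory.

We return the best solution over all vectors and all sets $H$, with the
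original sizes restored. By Lemma \ref{lem:shift}, and counting the additional
bin, its cost is at most $\opt+1+1/n$. For fixed $K$, the running time is
$2^{O((n/K)\log K)}\cdot2^{o(n)}\cdot\poly(|I|)$. Taking $K$ large enough as a
function of $\delta$ gives the following.

\begin{theorem}\label{thm:one}
In time $2^{o(n)}\poly(|I|)$ one can find a solution of cost at most $\opt+1$
for classic bin packing and for \pr. In the same time one can find a solution
of cost at most $\opt+1+\frac1n$ for \bpr, even with cardinality constraints.
\end{theorem}

\end{document}
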